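\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{Thm:Main}{Theorem \ref{thm:main}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\from}{\colon}
\newcommand{\qlt}{\preccurlyeq}

\title[Embeddability of finitely generated groups]{A Short Proof of Universality for Embeddability of Finitely Generated Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Williams proved that embeddability of finitely generated groups is a universal countable Borel quasi-order, using a chain of reductions followed by small cancellation theory. We give a short proof which needs neither. An arbitrary countable Borel quasi-order is turned directly into the inclusion order on a family of cyclic modules over one fixed group, and the reduction takes each module to the corresponding semidirect product. The only tools are the Lusin--Novikov theorem and two elementary facts about free products.

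The same construction shows that isomorphism of finitely generated groups is a universal countable Borel equivalence relation, a theorem of Thomas and Velickovic.
\end{abstract}

\maketitle

\section{Introduction}

Let $\qlt$ be a reflexive and transitive relation on a standard Borel space $X$. We call $\qlt$ a countable Borel quasi-order if it is a Borel subset of $X^2$ and each of the sets $\{y \mid y\qlt x\}$ is countable. The example that concerns us is the relation $\qlt_{em}$ on the space $\mc G$ of finitely generated groups, where $G\qlt_{em}H$ means that $G$ is isomorphic to a subgroup of $H$. Such relations are compared in the following way.

\begin{definition}
Let $\qlt$ and $\qlt'$ be quasi-orders on standard Borel spaces $X$ and $X'$.

a) A Borel reduction of $\qlt$ to $\qlt'$ is a Borel map $f\from X\to X'$ such that $x\qlt y$ holds exactly when $f(x)\qlt' f(y)$.

b) A countable Borel quasi-order is universal if every countable Borel quasi-order has a Borel reduction to it. Universal countable Borel equivalence relations are defined likewise.
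\end{definition}

Thomas and Velickovic \cite{TV99} showed that isomorphism on $\mc G$ is a universal countable Borel equivalence relation. In answer to a question of Louveau and Rosendal \cite{LR05}, Williams \cite{W14} obtained the corresponding result for embeddability. Our purpose is to give a simpler proof of his theorem.

\begin{Thm:Main}[Williams]
The relation $\qlt_{em}$ is a universal countable Borel quasi-order.
\end{Thm:Main}

The argument in \cite{W14} has two stages. The first leads from an arbitrary quasi-order, through a series of monoid actions, to a quasi-order on binary trees. The second attaches a $C'(1/8)$ presentation to each tree and determines all embeddings between the resulting groups by an analysis of words. Later work on these relations includes \cite{TW16} and \cite{IT25}, which treat Kazhdan groups, but we know of no other proof of Theorem \ref{thm:main}.

We work with the given quasi-order $\qlt$ directly. The fixed group $\Gamma=(\Z/2\wr\Z)*\Z$ acts on a vector space which has one infinite-dimensional summand for each $x\in X$. The lamplighter group $\Z/2\wr\Z$ preserves this summand, and acts on it with a pattern of signs that identifies $x$. The remaining generator of $\Gamma$ leads from the summand of $x$ to the summands of its predecessors. These summands therefore make up a cyclic module $V_x$, and we set $G_x=V_x\rtimes\Gamma$. If $x\qlt y$, then $G_x$ is literally a subgroup of $G_y$. For the converse we do not have to classify embeddings, because the sign pattern of $x$ can be recognized from a single coordinate of the image of a single vector.

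Several ingredients come from earlier work. From \cite{W14} we take the use of the Lusin--Novikov theorem to list predecessors, and the idea of using torsion to adjust an embedding by an inner automorphism. Modules defined by a shift and a diagonal operator go back to P.~Hall \cite{H59}. Storing countably many pieces of data in one generator and retrieving them with a shift, as well as the use of sparse sets of integers to keep shifts apart, are familiar from the embedding theorem of Neumann and Neumann \cite{NN59}. No result from these papers is assumed.

Section \ref{sec:prelim} contains one lemma on sets of integers and one on the group $\Gamma$. In section \ref{sec:main} we construct the groups $G_x$ and prove the theorem. Section \ref{sec:two}, which is not needed for the proof, explains how to make the groups two-generated, as those of \cite{W14} are.

\section{Sparse sets and the lamplighter group}\label{sec:prelim}

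We first label the points of a standard Borel space by sets of integers which remain distinguishable after an affine change of variable.

\begin{lemma}\label{lem:sparse}
Let $X$ be a standard Borel space. There are infinite sets $A_x$ of positive integers, for $x\in X$, such that $\{x\mid n\in A_x\}$ is Borel for each $n$ and the following holds. If $k,c\in\Z$, $k\neq 0$, and $kn+c\in A_z$ for infinitely many $n\in A_x$, then $x=z$.
\end{lemma}
\begin{proof}
We may regard $X$ as a Borel subset of $2^\N$. Number the finite binary strings by distinct positive integers, and put
$$A_x=\{p!\mid p\text{ is the number of an initial segment of }x\}.$$
The Borel condition is clear, and $A_x\cap A_z$ is finite when $x\neq z$.

Suppose that $k\cdot p!+c=q!$, with $p!\in A_x$ and $q!\in A_z$. The ratio $q!/p!=k+c/p!$ tends to $k\neq 0$ as $p\to\infty$. But this ratio exceeds $p$ if $q>p$, and lies in $(0,1/p]$ if $q<p$. So $q=p$ once $p$ is large. The hypothesis therefore makes $A_x\cap A_z$ infinite, and $x=z$.
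\end{proof}

Next we introduce the group which will act on our modules.

\begin{definition}
Write $s_n=t^{-n}st^n$ for $n\in\Z$. The lamplighter group is
$$L=\langle s,t\mid s^2=1,\ s_is_j=s_js_i\ \ (i,j\in\Z)\rangle.$$
We let $\Gamma=L*\langle a\rangle$, where $\langle a\rangle$ is infinite cyclic.
\end{definition}

Thus $L=B\rtimes\langle t\rangle$, where $B=\bigoplus_{n\in\Z}\langle s_n\rangle$ has exponent $2$ and is the set of elements of finite order in $L$. We use two standard consequences of the normal form for free products (see \cite[\S4.1]{MKS}).
\begin{itemize}
\item[(F1)] Every element of finite order in $\Gamma$ is conjugate into one of the two factors, and hence into $B$. In particular, $\Gamma$ has no element of order $3$.
\item[(F2)] If $g\in\Gamma$, $1\neq h\in L$ and $g^{-1}hg\in L$, then $g\in L$.
\end{itemize}

\begin{lemma}\label{lem:rigid}
Let $\phi\from\Gamma\to\Gamma$ be an injective homomorphism. After composing $\phi$ with an inner automorphism, there are a finite set $C\subseteq\Z$ and an integer $k\neq0$ such that
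\begin{equation}\label{eq:phi}
\phi(s_n)=\prod_{i\in C}s_{kn+i}\qquad\text{for all }n\in\Z.
\end{equation}
\end{lemma}
\begin{proof}
By (F1) we may assume that $\phi(s)\in B$, say $\phi(s)=\prod_{i\in C}s_i$. The element $\phi(s_1)$ commutes with $\phi(s)\neq 1$, so it lies in $L$ by (F2). Since $\phi(s_1)=\phi(t)^{-1}\phi(s)\phi(t)$, a second application of (F2) gives $\phi(t)\in L$. Hence $\phi(t)\in Bt^k$ for some $k$, and $k\neq0$ because $\phi(t)$ has infinite order. As $B$ is abelian, $\phi(t)^{-1}s_i\phi(t)=s_{k+i}$ for every $i$, and \eqref{eq:phi} follows.
\end{proof}

\section{Embeddability of finitely generated groups}\label{sec:main}

Let $F$ be the free group on a countably infinite set of generators. As in \cite{C00}, $\mc G$ is the space of normal subgroups $N$ of $F$ which contain all but finitely many of the generators, with $N$ standing for the group $F/N$. Its Borel structure is generated by the sets $\{N\mid w\in N\}$ for $w\in F$.

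The group $F/N$ embeds in $F/N'$ if and only if $N=\psi^{-1}(N')$ for some endomorphism $\psi$ of $F$ which kills all but finitely many generators. There are countably many such $\psi$, and for each of them this equation is a Borel condition which determines $N$ from $N'$. So $\qlt_{em}$ is a countable Borel quasi-order.

\begin{theorem}[Williams]\label{thm:main}
The relation $\qlt_{em}$ is a universal countable Borel quasi-order.
\end{theorem}

Fix a countable Borel quasi-order $\qlt$ on a standard Borel space $X$, and sets $A_x$ as in Lemma \ref{lem:sparse}. The Lusin--Novikov theorem \cite[Theorem 18.10]{K95} states that a Borel subset of $X^2$ with countable vertical sections is a countable union of graphs of Borel functions with Borel domains. Apply it to $\{(x,y)\mid y\qlt x\}$, and extend each function by the identity outside its domain. This gives Borel maps $f_1,f_2,\ldots\from X\to X$ such that
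$$\{y\mid y\qlt x\}=\{f_n(x)\mid n\geq1\}\qquad\text{for all }x\in X.$$

Let $V$ be the vector space over the three-element field $\F_3$ with a basis of symbols $[x,n]$, for $x\in X$ and $n\in\Z$. Define linear maps of $V$ by
\begin{align*}
t\cdot[x,n]&=[x,n+1],\\
s\cdot[x,n]&=\begin{cases}-[x,n]&\text{if }n\in A_x,\\ \phantom{-}[x,n]&\text{otherwise,}\end{cases}\\
a\cdot[x,n]&=\begin{cases}[x,n]+[f_n(x),0]&\text{if }n\geq1,\\ [x,n]&\text{otherwise.}\end{cases}
\end{align*}
All three are invertible; the inverse of $a$ is obtained by replacing the sum with a difference. Each $s_n=t^{-n}st^n$ is diagonal with entries $\pm1$, and
\begin{equation}\label{eq:sign}
s_n\cdot[x,m]=-[x,m]\iff n+m\in A_x.
\end{equation}
The relations of $L$ are therefore satisfied, and we have an action of $\Gamma$ on $V$.

\begin{definition}
For $x\in X$, let $V_x$ be the span of $\{[y,n]\mid y\qlt x,\ n\in\Z\}$. This subspace is $\Gamma$-invariant because $\qlt$ is transitive. We set
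$$G_x=V_x\rtimes\Gamma.$$
\end{definition}

Two lemmas will show that $x\mapsto G_x$ is the required reduction.

\begin{lemma}\label{lem:borel}
The group $G_x$ is generated by $s$, $t$, $a$ and $[x,0]$. With these generators, $x\mapsto G_x$ is a Borel map from $X$ to $\mc G$.
\end{lemma}
\begin{proof}
The $\Gamma$-submodule generated by $[x,0]$ contains each $[x,n]=t^n\cdot[x,0]$. So for $n\geq1$ it contains $[f_n(x),0]=a\cdot[x,n]-[x,n]$ and all images of this vector under powers of $t$. These span $V_x$, which proves the first claim.

For the second, we must show that $\{x\mid w=1\text{ in }G_x\}$ is Borel for each word $w$ in the four generators. Consider the functions $X\to V$ of the form
$$\xi(x)=\sum_{j=1}^r c_j(x)\,[h_j(x),n_j],$$
where $r$ and the $n_j$ are constants and the maps $c_j\from X\to\F_3$ and $h_j\from X\to X$ are Borel. By the defining formulas, this class is closed under applying $s$, $t^{\pm1}$ and $a^{\pm1}$, and under adding $\pm[x,0]$. By induction on the length of $w$, its value in $G_x$ is thus a pair $(\xi(x),\gamma)$, with $\xi$ in this class and $\gamma\in\Gamma$ independent of $x$. Whether $\xi(x)=0$ depends only on the values $c_j(x)$ and on which of the equations $h_i(x)=h_j(x)$ hold, so this is a Borel condition on $x$.
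\end{proof}

\begin{lemma}\label{lem:converse}
If $G_x$ embeds in $G_y$, then $x\qlt y$.
\end{lemma}
\begin{proof}
Let $\theta\from G_x\to G_y$ be an embedding, and let $\phi\from\Gamma\to\Gamma$ be the restriction of $\theta$ to $\Gamma$ followed by the projection $G_y\to\Gamma$. The groups $V_x$ and $V_y$ have exponent $3$, while $\Gamma$ has no element of order $3$. Hence $\theta(V_x)\subseteq V_y$. Also $\phi$ is injective, since $\theta$ embeds its kernel in $V_y$. Because $V_y$ is abelian,
$$\theta(\gamma\cdot v)=\phi(\gamma)\cdot\theta(v)\qquad\text{for all }\gamma\in\Gamma,\ v\in V_x.$$
By Lemma \ref{lem:rigid}, after conjugating $\theta$ by an element of $\Gamma$ we may assume that $\phi$ satisfies \eqref{eq:phi}.

The vector $v=\theta([x,0])\in V_y$ is nonzero. Choose a basis vector $[z,m]$ whose coefficient in $v$ is nonzero, and note that $z\qlt y$. We claim that $z=x$.

Let $n\in A_x$. Then $s_n\cdot[x,0]=-[x,0]$, and so $\phi(s_n)\cdot v=-v$. Since $\phi(s_n)=\prod_{i\in C}s_{kn+i}$ acts diagonally, it negates $[z,m]$, and hence so does one of its factors. By \eqref{eq:sign}, this means that
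$$kn+i+m\in A_z\qquad\text{for some }i\in C.$$
As $C$ is finite, the same $i$ works for infinitely many $n\in A_x$. Lemma \ref{lem:sparse}, with $c=i+m$, now gives $x=z$, and so $x\qlt y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The map $x\mapsto G_x$ is Borel by Lemma \ref{lem:borel}. If $x\qlt y$, then $V_x\subseteq V_y$, so $G_x$ is a subgroup of $G_y$. The converse is Lemma \ref{lem:converse}.
\end{proof}

The theorem of Thomas and Velickovic and the bi-embeddability result of Williams now follow together.

\begin{cor}[\cite{TV99}, \cite{W14}]
Isomorphism and bi-embeddability on $\mc G$ are both universal countable Borel equivalence relations.
\end{cor}
\begin{proof}
Both are countable Borel equivalence relations; for isomorphism, add to the description of $\qlt_{em}$ above the Borel condition $\psi(F)N'=F$. Apply the construction to a countable Borel equivalence relation $E$. If $x\mathbin{E}y$, then $G_x$ and $G_y$ are the same group. Otherwise neither embeds in the other. So $x\mapsto G_x$ reduces $E$ to both relations.
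\end{proof}

\section{Two-generator groups}\label{sec:two}

The groups used in \cite{W14} have two generators. At the price of replacing the free product by an amalgam, ours can be given the same property.

\begin{theorem}
The restriction of $\qlt_{em}$ to two-generator groups is a universal countable Borel quasi-order.
\end{theorem}
\begin{proof}
Work over $\F_5$ instead of $\F_3$, keep $s$ and $t$, and replace $a$ by the map
$$u\cdot[x,n]=\begin{cases}2[x,n]&\text{if }n\in A_x,\\ -[x,n]+[f_{-n}(x),0]&\text{if }n<0,\\ [x,n]&\text{otherwise.}\end{cases}$$
Then $u^2=s$, so the amalgam $\Gamma'=L*_{s=u^2}\langle u\mid u^4=1\rangle$ acts on $V$. As in Lemma \ref{lem:borel}, the group $G'_x=V_x\rtimes\Gamma'$ is generated by $t$, $u$ and $[x,0]$, and depends on $x$ in a Borel way. The last two generators commute and have orders $4$ and $5$, so they can be replaced by their product. Again $G'_x\leq G'_y$ when $x\qlt y$. The proof of Lemma \ref{lem:converse} applies unchanged, with $5$ in place of $3$, once we know that $\Gamma'$ has no element of order $5$ and satisfies Lemma \ref{lem:rigid}.

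The group $\Gamma'$ acts without inversions on a tree, with edge stabilizers of order $2$ and vertex stabilizers conjugate to $L$ or $\langle u\rangle$, and each finite subgroup fixes a vertex \cite[I.4]{S80}. This excludes elements of order $5$. A finite subgroup of order greater than $2$ fixes no edge, and hence fixes exactly one vertex. Now let $\phi\from\Gamma'\to\Gamma'$ be an injective homomorphism. Any two finite subgroups of $\phi(B)$ generate a finite group, so those of order greater than $2$ all fix the same vertex. The group $\phi(L)$ permutes these subgroups by conjugation, so it fixes that vertex too. Being infinite, $\phi(L)$ is conjugate into $L$. After conjugating, $\phi(s)\in B$ and $\phi(t)\in Bt^k$ with $k\neq0$, which gives \eqref{eq:phi} as before.
\end{proof}

\end{document}
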